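\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\newtheorem{example}{Example}
\newtheorem*{properties}{Properties}
\newtheorem*{continued}{Continuation of Example 1}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{Collusion across many markets:\\ private signals, impatience, and rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Firms that meet in many markets can punish a price cut in all of them at once. When signals are public, this is known to make up for any amount of noise. We show that it also does so when signals are private and firms cannot communicate. In a duopoly whose markets are prisoners' dilemmas with conditionally independent signals, full collusion is approached, as markets multiply, at every discount factor above the perfect-monitoring threshold and at none below it. With arbitrarily correlated signals, the same threshold applies whenever being undercut costs no more than undercutting gains. Otherwise we obtain a higher threshold, again independent of the noise. The main construction rotates markets among separate accounts, so that each account provides just enough incentive to collude.
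\end{abstract}

\section{Introduction}

Airlines, banks, and retail chains face the same rivals in many places. It has long been suspected that this softens competition, since a firm that cuts its price in one market can be punished in all of them \citep{edwards,evans}. An equally old argument points the other way. Price cuts are often secret, and a firm sees only its own sales, which may be low for many reasons \citep{stigler}. Can breadth of contact make up for secrecy?

\citet{mat01} showed that it can if the noisy signals are \emph{public}. With enough markets, firms come close to full collusion under essentially the condition on patience that they would need if prices were observed. But the signals in Stigler's problem are \emph{private}. To our knowledge it has remained open whether Matsushima's theorem holds for such signals. In the best existing result, a loss per market remains however many markets there are \citep{iwasaki}.

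The difficulty is that more markets give a firm better statistics without giving it a reason to act on them. A firm that trusts its rival attributes weak sales to bad luck, and it knows that the rival has not seen those sales. To punish is then to walk away from a profitable arrangement. Nor do many markets make monitoring almost perfect, because a cut in a single market stays nearly invisible.

We answer the question for two symmetric firms whose markets are prisoners' dilemmas. Normalize the gain from mutual collusion to one. Let $g$ be the gain from undercutting a colluding rival and $\ell$ the loss from colluding with a rival who undercuts. Under perfect monitoring, full collusion requires a discount factor $\delta\ge g/(1+g)$. We fix $\delta$ and the noise, let the number of markets grow, and show the following.
\begin{itemize}
\item[(i)] If the firms' signals are conditionally independent, full collusion is approached whenever $\delta>g/(1+g)$. No communication or public randomization is needed.
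\item[(ii)] For any correlation between the signals, full collusion is approached whenever $\delta$ exceeds both $g/(1+g)$ and $\ell/(1+\ell)$.
\item[(iii)] With identical markets, belief-free equilibria, the tool used so far for this problem, cannot approach full collusion when $\delta<\ell/(1+\ell)$.
\end{itemize}
Thus the threshold is exactly the perfect-monitoring one for all payoffs under conditional independence, and for all correlations when $\ell\le g$. We do not settle the case of correlated signals with $\ell>g$ and $\delta$ between the two thresholds.

Result (i) rests on an idea of \citet{bendor}, who study how an organization can shape cooperation within its teams. Future benefits add up across all the games a team plays, while temptations arrive one game at a time. Whoever controls the team's stream of games therefore controls its incentives. By reshuffling teams or rotating them through tasks, a designer can remove slack and make an incentive constraint bind.

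Slack is also the obstacle in our problem, since a firm that strictly prefers to collude will ignore faint evidence of cheating. We therefore let the firms act as their own designer. They keep several separate accounts and rotate the accounts through groups of markets of different sizes. The schedule makes the future of each account worth only slightly more than the present temptation. A firm is then close to indifferent about ending an account, and slightly disappointing sales are enough to make it do so.

\paragraph{Relation to Earlier Work.}
\citet{bw} showed that multimarket contact pools incentive constraints under perfect monitoring. Under imperfect public monitoring it also pools information \citep{mat01,ko}, much as reviews over time do in \citet{radner} and \citet{amp}. Our threshold tests come from this literature.

The closest paper is \citet{iwasaki}. It studies our model with identical markets and binary signals, and finds belief-free equilibria that improve on the single-market benchmark. These require sufficiently accurate signals. They also give incentives market by market in a positive fraction of the markets, so the loss per market does not vanish. Our result (ii) combines a threshold test with the belief-free method of \citet{piccione}, \citet{ev}, and \citet{eho}. \citet{mat04} made a similar combination over time.

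Folk theorems under private monitoring, such as those of \citet{mat04} and \citet{sugaya}, fix the noise and let $\delta$ tend to one. \citet{sekiguchi} and \citet{bo} instead let the noise vanish. From the latter two papers we borrow the use of mixed trigger strategies, which make a bad signal informative about the rival's future play. They also lower the effective discount factor, using devices due to \citet{ellison}. One is a public lottery, which we do not have. The other splits time into interleaved games, which yields only the discount factors $\delta,\delta^2,\delta^3,\dots$. Rotation yields a dense set of them. The other new step is to deter cuts in any subset of the markets while the noise stays fixed.

\section{The Model}

Two firms meet in $m$ regions and sell $K$ products in each. A \emph{market} is a pair consisting of a region and a product. In each period $t=0,1,\dots$, each firm chooses in every market to collude ($C$) or to cut its price ($D$). Expected payoffs in a market for product $k$ are
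$$
\begin{array}{c|cc}
 & C & D\\ \hline
C & c_k,\ c_k & -\ell_k,\ c_k+g_k\\
D & c_k+g_k,\ -\ell_k & 0,\ 0
\end{array}
$$
with $c_k,g_k,\ell_k>0$. We normalize $\sum_k c_k=1$ and write $g=\sum_k g_k$ and $\ell=\sum_k\ell_k$.

Given action vectors on some set of regions, $u(a,b)$ is the payoff per region of a firm that plays $a$ against $b$, and $d(a)$ is the number of markets in which $a$ cuts. The vectors $\bC$ and $\bD$ collude everywhere and cut everywhere. Thus
$$
u(\bC,\bC)=1,\quad u(\bD,\bC)=1+g,\quad u(\bC,\bD)=-\ell,\quad u(\bD,\bD)=0 .
$$
Each firm maximizes the expectation of $(1-\delta)\sum_t\delta^t u$, where $\delta\in(0,1)$.

A firm observes only its own actions and one private signal from each market. We maintain three assumptions on the signals.

\begin{properties}\leavevmode
\begin{enumerate}
\item The pair of signals in a market is drawn from a distribution that depends only on the product and on the current actions in that market. Draws are independent across markets and periods.
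\item A firm that plays $a\in\{C,D\}$ against $b\in\{C,D\}$ in a market for product $k$ receives a signal with distribution $p_k(\cdot\mid a,b)$, which has full support on a finite set $Y_k$.
\item Signals are informative: $p_k(\cdot\mid a,C)\ne p_k(\cdot\mid a,D)$ for all $k$ and $a$.
\end{enumerate}
\end{properties}

Signals are \emph{conditionally independent} if the two firms' signals in a market are independent given the actions. We assume this only where we say so.

We use the following standard fact. If each player's signal has full support after every action profile, then every Nash equilibrium has the same outcome distribution as some sequential equilibrium (\citealp{sekiguchi}; \citealp[Section 12.2]{ms}).

\subsection{Full Collusion}

The \emph{collusion rate} of a strategy profile is $(1-\delta)\sum_t\delta^t$ times the expected share of markets in which both firms play $C$ in period $t$. Full collusion is \emph{approachable} if, for every $\varepsilon>0$ and all large $m$, some sequential equilibrium has a collusion rate of at least $1-\varepsilon$.

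Under perfect monitoring, grim trigger sustains full collusion exactly when the pooled constraint $\sum_k g_k\le\frac{\delta}{1-\delta}\sum_k c_k$ holds, that is, when $\delta\ge g/(1+g)$. Noise cannot lower this threshold.

\begin{observation}\label{obs}
If $\delta<g/(1+g)$, the collusion rates of Nash equilibria are bounded away from one, uniformly in $m$.
\end{observation}

Proofs are collected in Appendix~\ref{app}.

\subsection{Threshold Tests}

Consider a firm that plays $b\in\{C,D\}$ in all markets of $s$ regions. Its \emph{score} is the log-likelihood ratio
$$
S=\sum_{\text{markets}}\log\frac{p_k(y\mid b,D)}{p_k(y\mid b,C)},
$$
where $k$ and $y$ are the product and the signal of the market. A \emph{threshold test} rejects if $S>\tau$, accepts if $S<\tau$, and rejects with some fixed probability if $S=\tau$. Let $P(a)$ be the probability of rejection when the rival plays $a$. The \emph{size} of the test is $P(\bC)$.

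\begin{lemma}\label{lem:test}
Fix $\Gamma>0$ and a compact interval $I\subset(0,1)$. For every small enough $\theta>0$ there is $\alpha>0$ such that, for all large $s$, every threshold test with size in $I$ satisfies
\begin{align}
P(a)-P(\bC)&\ge\Gamma\, d(a)/s &&\text{if } d(a)\le\theta s,\label{eq:small}\\
P(a)&\ge1-e^{-\alpha s} &&\text{if } d(a)>\theta s.\label{eq:large}
\end{align}
\end{lemma}

One cut raises the chance of rejection by an amount of order $1/\sqrt s$, while it raises the payoff per region only by an amount of order $1/s$. So a test with all $s$ regions at stake deters small deviations easily. What remains is to make a firm willing to act on its test.

\section{How Far Belief-Free Equilibria Can Go}

One way to do so is to make the firm indifferent. An equilibrium is \emph{belief-free} if, after any two private histories of the same length, the firms' continuation strategies are best responses to each other.

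\begin{proposition}\label{prop:bf}
If $\frac{\delta}{1-\delta}>\max\{g,\ell\}$, then full collusion is approachable by belief-free equilibria, whatever the correlation between the firms' signals.
\end{proposition}

Each firm moves between a state in which it plays $\bC$ and a state in which it plays $\bD$. The transitions are driven by threshold tests. They leave the rival indifferent between $\bC$ and $\bD$ in both states, and Lemma~\ref{lem:test} makes every other action weakly worse.

The loss $\ell$ enters because a firm must be willing to collude even with a rival who is sure to cut. This is a limit of the method, and not only of our construction.

\begin{proposition}\label{prop:nobf}
Suppose that $K=1$ and $\frac{\delta}{1-\delta}<\ell$. Then the collusion rates of belief-free equilibria are bounded away from one, uniformly in $m$.
\end{proposition}

The following example will accompany us through the next section.

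\begin{example}
Let $K=1$, $g=1$, $\ell=4$, and $\delta=0.64$. Signals are binary and conditionally independent, and each matches the rival's action with probability $0.51$.

Under perfect monitoring the firms could collude, since $\delta>1/2$. With these signals and a single market they never do. A cut gains at least $1$ today. It moves the distribution of signals by $0.02$ in total variation, and so costs at most $0.02\cdot6\cdot\frac{\delta}{1-\delta}<0.22$ in the future. With many markets, belief-free equilibria remain bounded away from full collusion, since $\delta<4/5$.
\end{example}

\section{Assigning Markets to Accounts}

We now turn to our main result, which closes the gap between the two thresholds.

\begin{proposition}\label{prop:main}
Suppose that signals are conditionally independent. Then full collusion is approachable if $\delta>g/(1+g)$, and is not approachable if $\delta<g/(1+g)$.
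\end{proposition}

The threshold depends neither on the accuracy of the signals nor on $\ell$. Only total temptations and total benefits matter, so a product on which the firms could never collude in isolation can be carried by the others.

Given Proposition~\ref{prop:bf}, the case to treat is $\ell>g$. We first find an equilibrium for a stream of markets with little slack. We then cut the whole game into such streams.

\subsection{A Single Account}

An \emph{account} is a game with rounds $n=0,1,\dots$. In round $n$ the firms play in $s_n$ regions, and the payoff per region receives weight $w_n>0$. Signals are as before. A firm that follows an \emph{exit rule} plays $\bC$ until some random round, at which it \emph{exits}, and plays $\bD$ from then on. It is \emph{in} at round $n$ if it plays $\bC$ in that round. Its \emph{hazard} at round $n$ is the probability that it exits at $n$, given that it has not exited earlier and that its rival has always played $\bC$.

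Suppose that $w_{n+1}/w_n$ is close to
\begin{equation}\label{eq:beta}
\beta=\frac{g+\eta}{1+g}.
\end{equation}
Then $\beta$ is the effective discount factor of the account, and $\eta$ measures its slack.

\begin{lemma}\label{lem:account}
Suppose that signals are conditionally independent and that $0<\eta<\min\{1,\ \ell-g,\ \ell/6\}$. Fix $M\ge1$. For all large $s$, every account with
\begin{equation}\label{eq:regular}
s\le s_n\le Ms\quad\text{and}\quad |w_{n+1}/w_n-\beta|\le M/s\quad\text{for all }n
\end{equation}
has a symmetric Nash equilibrium in exit rules whose hazards are at most $2\eta/\ell$.
\end{lemma}

For intuition, suppose that the rival exits with hazard $q$ in each round. A firm that is sure the rival was in last round is indifferent between exiting now and exiting one round later when
\begin{equation}\label{eq:qbar}
\frac{\ell q}{1-q}=\eta-(g+\eta)q .
\end{equation}
Little slack therefore means a small hazard.

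The firm is not quite sure, however. Its score tells it whether the rival has already exited. After any ordinary score that event is extremely unlikely, but it is more likely after a higher score, and this tiny difference breaks the tie. So the firm exits after its worst scores. Its exit decision is then a threshold test of size about $q$, and Lemma~\ref{lem:test} applies. The proof finds exact hazards and cutoffs by a fixed-point argument.

\subsection{Rotation}

It remains to create accounts with little slack when $\delta$ is well above $g/(1+g)$. Take integers $L>J\ge1$, and let $\beta=\delta^{L/J}$ and $\rho=\beta/\delta$. Divide the regions into zones $0,\dots,J-1$, where zone $j$ has $\lfloor m\rho^j/\sum_{r<J}\rho^r\rfloor$ regions. Fewer than $J$ regions are left over.

There are $L$ accounts. In period $t$, account $i\in\{0,\dots,L-1\}$ is assigned to zone $(t-i)\bmod L$ if this number is less than $J$, and it rests otherwise. Each account thus moves through zones of shrinking size, rests, and starts again. If its $n$th round falls in period $t_n$, the weight of that round is $w_n=\delta^{t_n}s_n$.

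\begin{lemma}\label{lem:rotation}
In every period, each zone is assigned to exactly one account. Moreover, there is $M$ such that, for all large $m$, every account satisfies \eqref{eq:regular} with $s$ equal to the size of the smallest zone.
\end{lemma}

Moving to a smaller zone lowers the value of the future below what $\delta$ alone would imply. So does resting, even though the account then returns to the largest zone. The sizes make the two effects equal. Since the numbers $\delta^{L/J}$ are dense in $(0,\delta)$, the slack can be made as small as we like, and Proposition~\ref{prop:main} follows.

\begin{continued}
With all markets in a single account, $\beta=0.64$ and $\eta=0.28$. The solution of \eqref{eq:qbar} is then about $0.05$.

Now take $J=2$ and $L=3$, so that $\rho=0.8$. The two zones hold $5/9$ and $4/9$ of the regions. Each of three accounts spends one period in the large zone, one in the small zone, and one at rest. Up to rounding, the ratios of successive weights are $0.64\cdot\frac45$ and $0.64^2\cdot\frac54$, and both equal $0.512$. The slack falls to $0.024$, and the solution of \eqref{eq:qbar} falls to about $0.005$. Longer rotations bring it arbitrarily close to zero.
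\end{continued}

\section{Concluding Remarks}

Secrecy is often counted on to undermine cartels, and a ban on communication is meant to preserve that secrecy. Our results show that this protection can vanish when contact is broad. Firms that see only their own noisy sales may need no more patience than firms that see each other's prices.

The results also give a new use to the design problem of \citet{bendor}. Their designer trims incentives in order to prevent unwanted cooperation. Our firms trim incentives in order to make punishment credible, and they collude more as a result.

\section{Loose Ends}

We end with what the analysis leaves open.

\paragraph{Correlated signals.} We do not know whether full collusion is approachable for every correlation when $g<\frac{\delta}{1-\delta}\le\ell$. With correlation, a firm's signals also predict the result of its rival's current test. This effect can outweigh the one that breaks ties in Lemma~\ref{lem:account}, and it can have either sign. We also do not treat the boundary case $\delta=g/(1+g)$.

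\paragraph{Other stage games.} We use symmetry to bring both firms close to indifference with one schedule. We use the dominance of $D$ to ensure that cheating and punishing are the same action. Asymmetric firms, more firms, and richer price sets would need further arguments.

\paragraph{The number of markets.} The results are asymptotic. The number of markets that the proofs require grows as the signals become noisier and as the rotation becomes longer. We have not tried to minimize it.

\appendix
\section{Proofs}\label{app}

Throughout, $\gamma$ is the largest and $\gamma_0$ the smallest of the numbers $g_k$ and $\ell_k$. In a set of $s$ regions, each cut raises a firm's payoff per region by between $\gamma_0/s$ and $\gamma/s$, whatever the rival does.

\begin{proof}[Proof of Observation~\ref{obs}]
Take a sequence of equilibria whose collusion rates tend to one. Payoffs tend to one, and so does the rival's expected share of $C$ in period $0$. Playing $\bD$ forever then earns at least $(1-\delta)(1+g)-o(1)$. Since $(1-\delta)(1+g)>1$, this is eventually a profitable deviation.
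\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:test}]
Let $\xi_k$ be the contribution to the score of one market for product $k$. Subscripts on expectations denote the rival's action. The variable $\xi_k$ is bounded and not constant, and $\E_Ce^{\xi_k}=1$. For nondecreasing $f$,
$$
\E_Df(\xi_k)-\E_Cf(\xi_k)=\operatorname{Cov}_C\big(e^{\xi_k},f(\xi_k)\big)\ge0 .
$$
So a cut raises $\xi_k$ in the sense of first-order stochastic dominance, and $P(a)$ is nondecreasing in the set of markets where $a$ cuts. The covariance is positive when $f$ is the identity, so $\Delta=\min_k(\E_D\xi_k-\E_C\xi_k)>0$.

Under $\bC$, the score has mean $-\mu s$ and variance $vs$, where $v>0$ and, by Jensen's inequality, $\mu>0$. Let $Z=(S+\mu s)/\sqrt{vs}$ and $z=(\tau+\mu s)/\sqrt{vs}$. Since the size lies in $I$, the central limit theorem confines $z$ to a fixed bounded interval for large $s$. Let $\Phi$ be the standard normal distribution function.

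\emph{One cut.} Let $a$ cut in one market, for product $k$, and let $\varphi(S)$ be the probability of rejection given the score. Then $P(a)-P(\bC)=\E_C[(e^{\xi_k}-1)\varphi(S)]$. By symmetry across regions, this equals $s^{-1/2}\E_C[U\varphi(S)]$, where $U$ is $s^{-1/2}$ times the sum of $e^{\xi_k}-1$ over the $s$ markets for product $k$. The pair $(U,Z)$ is asymptotically normal with covariance $\operatorname{Cov}_C(e^{\xi_k},\xi_k)/\sqrt v\ge\Delta/\sqrt v$, and $U$ is bounded in $L^2$. So along any sequence of tests with $s\to\infty$ and $z\to z^*$, the term $\E_C[U\varphi(S)]$ converges to this covariance times $\Phi'(z^*)>0$. Hence there is $\alpha_1>0$ such that $P(a)-P(\bC)\ge\alpha_1/\sqrt s$ for all large $s$. By monotonicity the same bound holds whenever $d(a)\ge1$. This gives \eqref{eq:small} for $d(a)\le\alpha_2\sqrt s$, where $\alpha_2=\alpha_1/\Gamma$.

\emph{More cuts.} Let $d(a)=\lceil\alpha_2\sqrt s\rceil$. The cuts add to $S$ a term with mean at least $\alpha_2\Delta\sqrt s$ and variance $O(\sqrt s)$. Therefore
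$$
P(a)-P(\bC)\ge\Phi(\alpha_2\Delta/\sqrt v-z)-\Phi(-z)-o(1)\ge\alpha_3
$$
for some constant $\alpha_3>0$. By monotonicity this holds whenever $d(a)\ge\alpha_2\sqrt s$. So \eqref{eq:small} holds for every $\theta\le\alpha_3/\Gamma$.

\emph{Many cuts.} If $d(a)>\theta s$, the mean of $S$ exceeds $\tau$ by at least $\theta\Delta s-O(\sqrt s)$. Hoeffding's inequality gives \eqref{eq:large}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bf}]
Fix any $q>0$ small enough that $\delta(1-(1+g)q)>(1-\delta)\max\{g,\ell\}$. For $b\in\{C,D\}$, take a threshold test of size $q$ on all $m$ regions for a firm that plays $b$ everywhere. Let $P_b$ be its rejection probability and let $r_b=P_b(\bD)-q$. By \eqref{eq:large}, $r_b\to1-q$. Define
$$
\omega_C(a)=\frac{u(a,\bC)-1}{g},\qquad \omega_D(a)=\frac{u(a,\bD)+\ell}{\ell}.
$$
We claim that, for large $m$,
\begin{equation}\label{eq:chord}
\frac{P_b(a)-q}{r_b}\ge\omega_b(a)\quad\text{for all }a,
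\end{equation}
with equality at $\bC$ and $\bD$. The equalities are immediate. Apply Lemma~\ref{lem:test} with $\Gamma=\gamma/\min\{g,\ell\}$. If $d(a)\le\theta m$, then $\omega_b(a)\le\Gamma d(a)/m$, and \eqref{eq:small} gives the claim. If $d(a)>\theta m$ and $a\ne\bD$, the left side is at least $1-e^{-\alpha m}/(1-q)$, while the right side is at most $1-\gamma_0/(m\max\{g,\ell\})$. This proves \eqref{eq:chord}.

Now set
$$
V_C=1-\frac{gq}{r_C},\qquad V_D=\frac{\ell(1-P_D(\bD))}{r_D},\qquad R=V_C-V_D,
$$
$$
\lambda_C=\frac{(1-\delta)g}{\delta Rr_C},\qquad \lambda_D=\frac{(1-\delta)\ell}{\delta Rr_D}.
$$
Since $Rr_b\to1-(1+g)q$, both $\lambda_C$ and $\lambda_D$ lie in $(0,1)$ for large $m$.

Each firm starts in state $C$. In state $C$ it plays $\bC$ and, if its test rejects, switches state with probability $\lambda_C$. In state $D$ it plays $\bD$ and, if its test accepts, switches state with probability $\lambda_D$. Suppose that a firm's continuation value is $V_b$ when its rival is in state $b$. Against the two states, action $a$ then yields
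\begin{align*}
(1-\delta)\big[1+g\,\omega_C(a)-gP_C(a)/r_C\big]+\delta V_C&\le V_C,\\
(1-\delta)\big[-\ell+\ell\,\omega_D(a)+\ell(1-P_D(a))/r_D\big]+\delta V_D&\le V_D .
\end{align*}
Both inequalities follow from \eqref{eq:chord}, and both are equalities at $\bC$ and $\bD$. So $V_C$ and $V_D$ are the best-response values even for a firm that observes its rival's state. They are attained by every strategy that uses only $\bC$ and $\bD$. The profile is therefore a belief-free equilibrium.

The probability that some firm has left state $C$ by period $t$ is at most $2qt$. The collusion rate is thus at least $1-2q\delta/(1-\delta)$, and $q$ can be taken arbitrarily small.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nobf}]
Suppose that there is a sequence of belief-free equilibria whose collusion rates tend to one. For a period-$t$ history $h$ of firm 2, let $V(h)$ be firm 1's best-response value, and let $z(h)$ be the expected share of markets in which firm 2 plays $C$ after $h$.

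For each $t$, firm 1 plays with positive probability some action $a_t$ whose share of $C$ tends to one along the sequence. Since the equilibrium is belief-free, $a_t$ is optimal against every period-$t$ history of firm 2. The same is true in every later period, so $\max_hV(h)\le1+o(1)$ for each fixed $t$. Using $a_t$ once more,
$$
V(h)\le(1-\delta)\big((1+\ell)z(h)-\ell\big)+\delta+o(1).
$$
Let $v_t\ge0$ be the minimum of $V$ over period-$t$ histories, and let $z_t$ be the value of $z$ at a minimizer. Pass to a subsequence along which all the $v_t$ and $z_t$ converge, and keep these names for the limits. Firm 1 can always play $\bD$, so
$$
(1-\delta)(1+g)z_t+\delta v_{t+1}\le v_t\le(1-\delta)\big((1+\ell)z_t-\ell\big)+\delta .
$$
Let $v=\inf_tv_t$. Take a sequence of periods, possibly with repetitions, along which $v_t\to v$ and $z_t\to z$. The left inequality gives $(1+g)z\le v$. Therefore
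$$
(1+g)z\le(1-\delta)\big((1+\ell)z-\ell\big)+\delta .
$$
This fails at $z=1$. It fails at $z=0$ because $\delta<(1-\delta)\ell$. Both sides are affine in $z$, so it fails on all of $[0,1]$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:account}]
We take $s$ large. All $O(\cdot)$ terms are uniform in $n$ and over accounts satisfying \eqref{eq:regular}. Let $\beta_n=w_{n+1}/w_n$ and $\bar\beta=(1+\beta)/2<1$, so that $\beta/2\le\beta_n\le\bar\beta$.

Let $\psi(q)=\ell q/(1-q)$, and let $\bar q\in(0,\eta/\ell)$ solve \eqref{eq:qbar}. Put $q_-=\bar q/2$ and $q_+=3\bar q/2$, so that $q_+<1/4$ and $q_+<2\eta/\ell$. Since $\psi'\ge\ell>g+\eta$,
\begin{equation}\label{eq:box}
\psi(q_-)<\eta-(g+\eta)q<\psi(q_+)\quad\text{for all }q\in[q_-,q_+].
\end{equation}
Apply Lemma~\ref{lem:test} with $\Gamma=12\gamma/\beta$, $I=[q_-/2,1/2]$, and $\theta<1$ so small that $\gamma\theta\le\min\{1/2,\ell/4\}$. Put $\varepsilon=e^{-\alpha s}$. An action $a$ in round $n$ is \emph{mild} if $d(a)\le\theta s_n$. In particular, $\bC$ is mild.

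Let $S_n$ be the round-$n$ score of a firm that plays $\bC$. We write $\E$ for expectation over $S_n$ when the rival also plays $\bC$, so that $\E e^{S_n}=1$.

\medskip\noindent\emph{Step 1: A fixed point.} There are three families of unknowns:
\begin{itemize}
\item intended hazards $q_n\in[q_-,q_+]$, for $n\ge0$;
\item cutoffs $\kappa_n\in[0,s^{-2}]$, for $n\ge1$;
\item probabilities $\sigma_n(h)\in[0,1]$ of exiting at $n\ge1$, one for each of the finitely many score histories $h=(S_0,\dots,S_{n-1})$.
\end{itemize}
We set $\kappa_0=0$ and $\sigma_0=q_0$. Then $\sigma$ is an exit rule. Let $\PP$ be the law of a firm that follows $\sigma$ against a rival who always plays $\bC$. Let $\PP^n$ be its law against a rival who plays $\bC$ before round $n$ and $\bD$ from then on. Define
$$
X_n(x,S)=\frac{xe^S+q_{n+1}}{1-q_{n+1}},\qquad x_0=\frac{q_0}{1-q_0},\qquad x_{n+1}=X_n(x_n,S_n),
$$
$$
x_n^*=\frac{q_n+\kappa_n}{1-q_n}\le\frac12,
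$$
\begin{equation}\label{eq:A}
A_n=1+g+\min\Big\{\frac1s,\ (1+g)\sum_{r>n}\frac{w_r}{w_n}\,\frac{\PP^n(\text{in at }r)}{\prod_{j\le n}(1-q_j)}\Big\}.
\end{equation}
Let $(F_n)$ be the uniformly bounded functions on $[0,\infty)$ that solve
\begin{equation}\label{eq:bellman}
\begin{aligned}
F_n(x)&=\max\{A_n,B_n(x)\},\\
B_n(x)&=1-\ell x+\beta_n(1-q_{n+1})\,\E F_{n+1}\big(X_n(x,S_n)\big).
\end{aligned}
\end{equation}
The system is a contraction with modulus $\bar\beta$, so these functions exist, are unique, and are uniform limits of iterates starting from zero. It follows that $F_n(x)$ is jointly continuous in $x$ and the unknowns, in the product topology. It also follows that $F_n$ is nonincreasing and, since $\E e^{S_n}=1$, Lipschitz with constant $\ell/(1-\bar\beta)$. Hence $B_n$ is strictly decreasing.

Define a correspondence from the unknowns to new values, marked by primes.
\begin{itemize}
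\item[(a)] $\sigma_n'(h)$ is $1$ if $x_n(h)>x_n^*$, is $0$ if $x_n(h)<x_n^*$, and is unrestricted if the two are equal.
\item[(b)] $\kappa_n'$ is $s^{-2}$ if $\PP(\text{exit at }n)>q_n\PP(\text{in at }n-1)$, is $0$ if the reverse strict inequality holds, and is unrestricted if the two are equal.
\item[(c)] $q_n'$ solves
$$
\ell\,\frac{q_n'+\kappa_n}{1-q_n'}=1-A_n+\beta_n(1-q_{n+1})\min\Big\{\E F_{n+1}\big(X_n(x_n^*,S_n)\big),\ A_{n+1}+\frac1s\Big\}.
$$
\end{itemize}
The minimum in (c) lies between $A_{n+1}$ and $A_{n+1}+1/s$. By \eqref{eq:beta}, the right side of (c) therefore equals $\eta-(g+\eta)q_{n+1}+O(1/s)$. The left side is increasing in $q_n'$ and equals $\psi(q_n')+O(s^{-2})$. By \eqref{eq:box} there is a unique solution in $[q_-,q_+]$, and it is continuous in the unknowns.

The correspondence thus has a closed graph and nonempty convex values. It maps a countable product of compact intervals, which is a compact convex subset of a locally convex Hausdorff space, into itself. By the theorem of \citet{glicksberg} it has a fixed point. We fix one for the rest of the proof.

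\medskip\noindent\emph{Step 2: The hazards are $q_n$, and exit is a threshold test.} The hazard at round $0$ is $q_0$. Let $n\ge1$ and suppose that the earlier hazards are as claimed, so that $\PP(\text{in at }n-1)>0$. A firm that is in at $n-1$ has $x_{n-1}\le x^*_{n-1}\le1/2$. By (a), it exits at $n$ if $x_{n-1}e^{S_{n-1}}>\kappa_n$ and stays in if $x_{n-1}e^{S_{n-1}}<\kappa_n$.

If the hazard exceeded $q_n$, then (b) would give $\kappa_n=s^{-2}$, and exit would require $S_{n-1}\ge-2\log s$. The score has mean at most $-\mu s$, with $\mu>0$ as in the proof of Lemma~\ref{lem:test}, and variance $O(s)$. So this event has probability less than $q_-$, a contradiction. If the hazard were less than $q_n$, then (b) would give $\kappa_n=0$ and the hazard would be one, again a contradiction. So the hazard is $q_n$, and $\kappa_n>0$.

Now fix any history after which the firm is in at $n\ge0$. Its decision at $n+1$ is a threshold test on $S_n$ with threshold $\log\kappa_{n+1}-\log x_n$. Since $q_n/(1-q_n)\le x_n\le x_n^*$, the thresholds for all such histories lie in an interval of length at most one. By the central limit theorem their sizes differ by $o(1)$. The sizes average to $q_{n+1}$ under $\PP$, so all of them lie in $I$. Hence Lemma~\ref{lem:test} applies after every such history.

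In particular, after an action that is not mild, a firm that follows $\sigma$ stays in with probability at most $\varepsilon$. Also, $\PP^n(\text{in at }n)=\prod_{j\le n}(1-q_j)$. So the second term in the minimum in \eqref{eq:A} is $O(\varepsilon)$, and the cap $1/s$ does not bind. Thus $w_nA_n$ is exactly the payoff from playing $\bD$ from round $n$ on, after $\bC$ in all earlier rounds, given that a rival who follows $\sigma$ is in at $n$.

\medskip\noindent\emph{Step 3: $\sigma$ is the best exit rule against itself.} Let $e_n=B_n(x_n^*)-A_n$. By (c),
$$
e_n=\beta_n(1-q_{n+1})\Big(\E F_{n+1}\big(X_n(x_n^*,S_n)\big)-A_{n+1}-\frac1s\Big)^+\ge0 .
$$
Every value of $X_n$ is at least $x^*_{n+1}-2s^{-2}$. By the Lipschitz bound,
$$
F_{n+1}(X_n)\le F_{n+1}(x^*_{n+1})+\frac1s=A_{n+1}+e_{n+1}+\frac1s .
$$
Hence $e_n\le\bar\beta e_{n+1}$. The $e_n$ are bounded, so all of them are zero. That is, $B_n(x_n^*)=A_n$. Since $F_{n+1}\ge A_{n+1}$, this implies
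\begin{equation}\label{eq:near}
1+\beta_n(1-q_{n+1})A_{n+1}\le A_n+\ell x_n^* .
\end{equation}

From now on the rival follows $\sigma$. Call a history of the firm \emph{clean} if the firm has played $\bC$ in every round so far. By conditional independence, given a clean round-$n$ history and given that the rival is in at $n$, the rival's history has law $\PP(\cdot\mid\text{in at }n)$. So if the firm plays $\bC$ again, such a rival exits at $n+1$ with probability $q_{n+1}$, whatever signals the firm sees. By Bayes' rule and induction, $x_n$ is the firm's odds that the rival is not in at $n$.

At odds $x$, exiting is worth $w_nA_n/(1+x)$. Playing $\bC$ yields $w_n(1-\ell x)/(1+x)$ in the current round. The firm's signals then have density $(1+xe^{S_n})/(1+x)$ relative to their law under $\bC$, and $1+X_n=(1+xe^{S_n})/(1-q_{n+1})$. It follows that \eqref{eq:bellman} is the Bellman equation of the firm's optimal exit problem, whose value is $w_nF_n(x)/(1+x)$. Since $B_n$ is strictly decreasing and $B_n(x_n^*)=A_n$, every rule that satisfies (a) is optimal. At round $0$ we have $x_0=x_0^*$, so mixing is optimal there.

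\medskip
It remains to show that some best response is an exit rule. Actions and signals are finite, payoffs are discounted, and the firm's signals have full support. So there is a pure strategy that is optimal after every history of the firm. We show that any such strategy follows an exit rule.

\medskip\noindent\emph{Step 4: Large deviations.} Take any round-$n$ history, and let $\pi$ be the probability that the rival is in at $n$. Measure payoffs in units of $w_n$. Playing $\bD$ forever yields at least $\pi(1+g)$. Once the rival has exited, the firm's payoff is at most zero in every round.

An action that is neither mild nor $\bD$ yields at most $\pi(1+g)-\gamma_0/s_n$ now. By Step 2 it yields at most $O(\varepsilon)$ later. So it is not optimal.

Suppose next that the firm played $\bD$ in the previous round. By Step 2 and conditional independence, $\pi\le\varepsilon$ whatever signals it saw. Any action other than $\bD$ then yields at most $-\gamma_0/s_n+O(\varepsilon)<0$ in total, and is not optimal.

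Call a sequence of actions \emph{tame} if it consists of mild actions, possibly followed by $\bD$ forever. We have shown that the optimal strategy plays a tame sequence along every path of signals.

\medskip\noindent\emph{Step 5: Mild deviations.} Fix a clean round-$n$ history with odds $x$. Suppose that the optimal strategy plays a mild action with $d\ge1$ cuts. We derive a contradiction.

Condition first on the rival being in at $n$, and let $T>n$ be the round at which it exits, possibly infinite. For a sequence $\mathbf a=(a_n,a_{n+1},\dots)$, define
$$
\Pi_{\mathbf a}(T)=\sum_{n\le r<T}w_ru(a_r,\bC)+w_Tu(a_T,\bD),
$$
where the last term is absent if $T=\infty$. Let $W(\mathbf a)$ be the expectation of $\Pi_{\mathbf a}(T)$ when the firm plays $\mathbf a$.

Feed the optimal strategy with signals drawn as if the rival played $\bC$ forever. This produces a random tame sequence $\mathbf a$. By conditional independence, we can draw it independently of the randomness that drives the rival's history, signals, and exit. It agrees with the firm's actual play up to and including round $T$, and later payoffs are at most zero. So the firm's conditional payoff is at most the supremum of $W(\mathbf a)$ over tame sequences that start with the given action. We bound this supremum in three parts.

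\emph{(i) A later exit is better for the firm.} If $\mathbf a$ is tame, then
\begin{equation}\label{eq:later}
\Pi_{\mathbf a}(r+1)-\Pi_{\mathbf a}(r)=w_r\big[u(a_r,\bC)-u(a_r,\bD)+\beta_ru(a_{r+1},\bD)\big]\ge w_r/2 .
\end{equation}
Indeed, if $a_r$ is mild, the bracket is at least $1+(\ell-\gamma\theta)-\ell\ge1/2$. If $a_r=\bD$, then $a_{r+1}=\bD$ and the bracket is $1+g$.

\emph{(ii) Removing a mild deviation helps.} Let $j$ be the first round with $a_j\ne\bC$, and suppose that $a_j$ is mild. Let $\mathbf a'$ be obtained by replacing $a_j$ with $\bC$. Couple the two plays so that the rival has the same randomizations in both and the same scores in all rounds other than $j$. By stochastic dominance, we can also make its round-$j$ score weakly higher under $\mathbf a$.

If the two round-$j$ scores are equal, the rival makes the same decisions in both plays. Otherwise its odds $x_r$ are strictly higher under $\mathbf a$ for all $r>j$. By (a), the exit rounds therefore satisfy $T\le T'$. Moreover, by Step 2 and \eqref{eq:small},
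$$
\Pr(T=j+1<T')\ge\Pr(T>j)\,\Gamma\,d(a_j)/s_j .
$$
The replacement loses at most $w_j\gamma\,d(a_j)/s_j$ in round $j$, and only if $T\ge j$. Using \eqref{eq:later} for $\mathbf a'$, together with $\beta_j\Gamma/2\ge3\gamma$, we obtain
$$
W(\mathbf a')-W(\mathbf a)\ge w_j\,\frac{d(a_j)}{s_j}\,\big[3\gamma\Pr(T>j)-\gamma\Pr(T\ge j)\big].
$$
For $j=n$ the right side equals $2\gamma w_nd/s_n$. For $j>n$ it is nonnegative, because $\Pr(T>j)=(1-q_j)\Pr(T\ge j)$.

Let $W_N$ be the value of $W$ for the sequence that plays $\bC$ before round $N$ and $\bD$ from then on. Remove the mild deviations one at a time, and pass to the limit if there are infinitely many. This gives
$$
W(\mathbf a)\le\sup_{n<N\le\infty}W_N-2\gamma w_nd/s_n .
$$

\emph{(iii) Waiting gains almost nothing.} For $N>n$, inequality \eqref{eq:near} gives
\begin{align*}
W_{N+1}-W_N&=\Pr(T\ge N)\,w_N\Big[(1-q_N)\big(1+\beta_N(1-q_{N+1})A_{N+1}-A_N\big)-q_N\ell\Big]\\
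&\le w_N\,\ell\kappa_N .
\end{align*}
Summing over $N$, we get $\sup_{N>n}W_N\le W_{n+1}+w_nO(s^{-2})$. Here
$$
W_{n+1}/w_n=1+\beta_n(1-q_{n+1})A_{n+1}.
$$

We now remove the conditioning. If the rival is not in at $n$, the firm earns at most $w_n(-\ell+\gamma d/s_n)$. In units of $w_n/(1+x)$, the strategy therefore earns at most
\begin{equation}\label{eq:final}
\frac{W_{n+1}}{w_n}-\frac{2\gamma d}{s_n}+O(s^{-2})+x\Big(-\ell+\frac{\gamma d}{s_n}\Big).
\end{equation}
Suppose that $x\le1$. Since $d/s_n\ge1/(Ms)$, expression \eqref{eq:final} is less than $W_{n+1}/w_n-\ell x$. That is the payoff from playing $\bC$ now and $\bD$ afterwards. Suppose instead that $x>1$. By \eqref{eq:near}, $x_n^*\le1/2$, and $\gamma\theta\le\ell/4$, expression \eqref{eq:final} is at most $A_n+\ell/2-3\ell/4+O(s^{-2})$. This is less than $A_n$, the payoff from exiting now. In both cases the strategy is not optimal, a contradiction.

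So the optimal strategy plays $\bC$ or $\bD$ at every clean history, and plays $\bD$ forever once it has played $\bD$. It is an exit rule, and by Step 3 $\sigma$ is a best response to itself.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rotation}]
In period $t$, zone $j$ is assigned to account $(t-j)\bmod L$ and to no other. Ignore rounding for the moment. When an account moves to the next zone, one period passes, and its weight is multiplied by $\delta\rho=\beta$. When it moves from zone $J-1$ back to zone $0$, $L-J+1$ periods pass, and its weight is multiplied by
$$
\delta^{L-J+1}\rho^{-(J-1)}=\delta^L\beta^{-(J-1)}=\beta .
$$
Each zone size is within one of a fixed positive multiple of $m$. So the sizes have bounded ratios, and rounding changes each ratio of weights by $O(1/s)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
The negative part is Observation~\ref{obs}. Let $\delta>g/(1+g)$. If $\ell\le g$, Proposition~\ref{prop:bf} applies, so assume that $\ell>g$. Choose $L>J$ so that $\beta=\delta^{L/J}$ satisfies \eqref{eq:beta} with $\eta>0$ as small as desired. For large $m$, Lemmas~\ref{lem:account} and~\ref{lem:rotation} provide an equilibrium exit rule for each account. Let both firms follow these rules, randomizing independently across accounts, and play $D$ in the leftover regions.

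A firm's payoff is $(1-\delta)/m$ times the sum of its payoffs in the accounts, plus its payoff in the leftover regions, where $D$ is optimal. The rival's play in an account depends only on the signals from that account, and signals are independent across markets and periods. Whatever a firm observes outside an account, it could therefore have simulated by itself. So no strategy earns more in an account than a best response in that account alone. The profile is a Nash equilibrium, and by full support it has the same outcome as a sequential equilibrium.

In each account, the probability that some firm has exited by round $n$ is at most $4(n+1)\eta/\ell$. With $\bar\beta=(1+\beta)/2$, we have
$$
\sum_n(n+1)w_n=\sum_n\sum_{r\ge n}w_r\le\frac{1}{1-\bar\beta}\sum_nw_n\le\frac{2}{1-\delta}\sum_nw_n .
$$
The collusion rate is therefore at least
$$
1-\frac Jm-\frac{8\eta}{\ell(1-\delta)} .
$$
Taking $\eta$ small and then $m$ large completes the proof.
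\end{proof}

\end{document}
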